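\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}

\title{Hypercyclic Toeplitz operators which fail the Hypercyclicity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dynamics, on the Hardy space $H^2$, of Toeplitz operators with an even symbol, that is, with a symmetric matrix. We prove that for every $R>1$, a Baire generic even symbol $F$ bounded by $R$ gives a hypercyclic operator $T_F$. Such an operator has no eigenvalue, and $T_F\oplus T_F$ is not even cyclic. This answers a question of Fricain, Grivaux and Ostermann, and shows that Herrero's $T\oplus T$ problem has a negative answer within the class of Toeplitz operators.
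\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to show that a Toeplitz operator can be hypercyclic without satisfying any of the usual criteria for hypercyclicity.

Let $\T$ be the unit circle, $m$ its normalized Lebesgue measure, and $P_+$ the orthogonal projection of $L^2(\T)$ onto $H^2$. The Toeplitz operator with symbol $F\in L^\infty(\T)$ is $T_Fx=P_+(Fx)$, $x\in H^2$. An operator $T$ is \emph{hypercyclic} if it has a dense orbit, and \emph{weakly mixing} if $T\oplus T$ is hypercyclic. By a theorem of B\`es and Peris \cite{BP}, weak mixing is equivalent to the Hypercyclicity Criterion. It holds in particular under the Godefroy--Shapiro Criterion, which asks that the eigenvectors with $|\lambda|<1$, and those with $|\lambda|>1$, both span dense subspaces. General references are \cite{BM,GP}.

Godefroy and Shapiro \cite{GS} determined the hypercyclic Toeplitz operators with anti-analytic symbols. Shkarin \cite{Sh} settled the tridiagonal case and asked for a description of all hypercyclic Toeplitz operators. Symbols with a polynomial or rational anti-analytic part were then studied in \cite{BL,ABCL}. Fricain, Grivaux and Ostermann \cite{FGO} treated large classes of smooth symbols by means of Yakubovich's model theory; see also \cite{FO}. In all these works, hypercyclicity comes from the Godefroy--Shapiro Criterion. This led to the following question in \cite[Section 8]{FGO}.

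\begin{question}\label{Q}
Must a hypercyclic Toeplitz operator satisfy the Godefroy--Shapiro Criterion? Must it at least have an eigenvalue?
\end{question}

Behind it lies Herrero's problem \cite{He} of whether every hypercyclic operator is weakly mixing. De la Rosa and Read \cite{DR} found a counterexample, and Bayart and Matheron \cite{BM1} found counterexamples on classical spaces, including the Hilbert space. These operators were built for the purpose, by prescribing the orbit of a cyclic vector. We show that counterexamples exist among Toeplitz operators, and that they are typical among the symmetric ones.

Call $F$ \emph{even} if $F(\bar z)=F(z)$ almost everywhere. This means that the matrix of $T_F$ has the form $(a_{|j-k|})_{j,k\ge0}$, with complex entries. For $R>1$ let
\[
\cE_R=\{F\in L^\infty(\T)\,;\ F\text{ is even and }\|F\|_\infty\le R\}.
\]
With the $L^2$ distance, $\cE_R$ is a complete metric space.

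\begin{theorem}\label{main}
For every $R>1$, the symbols $F\in\cE_R$ such that $T_F$ is hypercyclic on $H^2$ form a dense $G_\delta$ subset of $\cE_R$.
\end{theorem}

\begin{corollary}\label{cor}
For every $R>1$ there is a hypercyclic Toeplitz operator $T$ on $H^2$, with $\|T\|\le R$, such that:
\begin{enumerate}
\item $T\oplus T$ is not cyclic, so that $T$ fails the Hypercyclicity Criterion;
\item $T$ has no eigenvalue;
\item $T^*$ is hypercyclic too.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $T=T_F$ as in Theorem \ref{main}. For the bilinear form $[x,y]=\sum_k\hat x(k)\hat y(k)$ we have $[Tx,y]=[x,Ty]$. If $(x_1,x_2)\ne0$, the non-zero functional $(y_1,y_2)\mapsto[y_1,x_2]-[y_2,x_1]$ vanishes on the orbit of $(x_1,x_2)$ under $T\oplus T$. This gives (1). Complex conjugation of Taylor coefficients transforms $T$ into $T^*$, which gives (3). Assertion (2) follows from (3), since the adjoint of a hypercyclic operator has no eigenvalue.
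\end{proof}

Both parts of Question \ref{Q} thus have a negative answer. The operator $T$ is also neither mixing, nor chaotic, nor frequently hypercyclic, because each of these properties implies weak mixing. By contrast, a typical Hilbert space operator of norm at most $R$, for the strong$^*$ topology, is weakly mixing \cite{GMM}. The argument for (1) is a classical observation attributed to Deddens, and an invariant bilinear form is also the obstruction used in \cite{BM1}. The difficulty is to obtain hypercyclicity in the presence of such a form.

Let us describe the method informally. We perturb a given even symbol on a set of small measure by terms of very high frequency. An anti-analytic term acts as a \emph{source}, which feeds a signal into the system. An analytic term acts as a \emph{sink}, which records the state of the system and usually amplifies it. Evenness forces sources and sinks to come in pairs, and we use three pairs. The first source drives a given vector $x$ to $0$. The second one erases what the first sink has recorded. The third one prepares the second sink. We obtain a trajectory which comes from $0$, passes near $x$ and returns to $0$. The third pair is designed to sustain three copies of this trajectory, centred at times $0$, $N$ and $2N$, and weighted approximately by $1$, $\gamma(T)$ and $-\gamma(T)^2$ for a prescribed polynomial $\gamma$. The resulting orbit goes from near $x$ to near $-\gamma(T)^2x$.

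High frequencies are handled by passing to Hardy spaces of ordered groups, as in \cite{HL,Mu}. The surjectivity condition in Lemma \ref{hautus} is borrowed from control theory \cite{Ha}.

The paper is organized as follows. Section \ref{S2} introduces sources and sinks. Section \ref{S3} reduces Theorem \ref{main} to an approximation statement, Theorem \ref{key}. The trajectory is built in Sections \ref{S4} and \ref{S5}, and the third pair in Section \ref{S6}. These pieces are assembled in Section \ref{S7}. Section \ref{S8} contains some open questions.

\section{Toeplitz operators on tori}\label{S2}

We write $H^2_0=zH^2$ and $H^2_-=L^2\ominus H^2$, and $P_-=I-P_+$. For a sequence $s=(s_t)_{t\in\Z}$ in a Hilbert space, $\|s\|$ is its $\ell^2$ norm, and
\[
\tilde s(\lambda)=\sum_ts_t\lambda^{-t-1},\qquad\text{so that}\qquad s_t=\frac1{2\pi i}\oint_\T\lambda^t\tilde s(\lambda)\,d\lambda .
\]
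Advancing time by one step multiplies $\tilde s$ by $\lambda$. Accordingly, for a polynomial $\gamma=\sum\gamma_j\lambda^j$ we put $(\gamma s)_t=\sum_j\gamma_js_{t+j}$.

\subsection{From a torus back to the circle}
Call $k\in\Z^d$ positive if its last non-zero coordinate is positive. Let $\cH_d\subseteq L^2(\T^d)$ be the closed span of the characters with positive or zero index, and let $P_d$ be the orthogonal projection onto $\cH_d$. A function on $\T^d$ is also regarded as a function on $\T^{d+1}$. Thus
\[
\cH_1=H^2,\qquad \cH_{d+1}=\cH_d\oplus L^2(\T^d;H^2_0).
\]
For $\Phi\in L^\infty(\T^d)$ put $T_\Phi X=P_d(\Phi X)$. We say that $\Phi$ is even if $\Phi(\bar\omega)=\Phi(\omega)$, where all the coordinates of $\omega$ are conjugated.

\begin{lemma}\label{transfer}
Let $F$ be a trigonometric polynomial on $\T$, and let $x,y$ be analytic polynomials. Suppose that an even $\Phi$ on $\T^d$ with $|\Phi|\le R$, a vector $X\in\cH_d$ and an integer $n\geq1$ satisfy
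\begin{equation}\label{goal}
\|\Phi-F\|_2<\eta,\qquad\|X-x\|<\eta,\qquad\|T_\Phi^nX-y\|<\eta .
\end{equation}
Then such $\Phi$ and $X$ also exist with $d=1$.
\end{lemma}

\begin{proof}
The Fej\'er means of $\Phi$ are even and bounded by $R$, and their Toeplitz operators converge strongly to $T_\Phi$. So we may assume that $\Phi$ and $X$ are trigonometric polynomials. All the frequencies which occur in the computation of \eqref{goal} then lie in some box $[-D,D]^d$. If $M>2D$ is an integer, the map $k\mapsto\sum k_jM^{j-1}$ is injective on this box and preserves signs. The substitution $\omega=(z,z^M,\dots,z^{M^{d-1}})$ therefore leaves the three norms unchanged.
\end{proof}

\subsection{Sources and sinks}
Let $\Phi$ be even on $\T^d$, and let $\Sigma\subseteq\T^d$ be a measurable set disjoint from its mirror image $\bar\Sigma=\{\bar\omega\,;\,\omega\in\Sigma\}$. Let $(f_\omega)_{\omega\in\Sigma}$ be a bounded measurable family in $H^\infty$ with $f_\omega(0)=\Phi(\omega)$. To \emph{attach $f$ over $\Sigma$} is to form the even symbol
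\[
\Phi'(\omega,v)=\begin{cases}f_\omega(v)&\text{if }\omega\in\Sigma,\\ f_{\bar\omega}(\bar v)&\text{if }\omega\in\bar\Sigma,\\ \Phi(\omega)&\text{otherwise.}\end{cases}
\]
Let $X\in\cH_d$, $q\in L^2(\Sigma;H^2_0)$ and $g\in L^2(\bar\Sigma;H^2_0)$. Separating the positive, zero and negative powers of $v$, we find that $T_{\Phi'}(X+q+g)=X'+q'+g'$, where
\begin{equation}\label{attach}
\begin{aligned}
X'&=T_\Phi X+P_d(\one_{\bar\Sigma}\,b),\\
q'&=f_\omega q+(f_\omega-f_\omega(0))X|_\Sigma,\\
b+g'&=P_+\big(f_{\bar\omega}(\bar v)g\big).
\end{aligned}
\end{equation}
In the last line $P_+$ acts in the variable $v$, and $b$ is the constant term. We call $q$ the \emph{sink} and say that it \emph{reads} $X|_\Sigma$. We call $g$ the \emph{source} and say that it \emph{emits} $b$.

The sink does not act on $X$, and $X$ does not act on the source. Moreover, if $\one_{\bar\Sigma}b$ has mean zero in the last variable of $\T^d$, then it does not act on the component of $X$ in $\cH_{d-1}$.

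\section{A reduction}\label{S3}

We first show that it is enough to connect pairs of vectors of a special form.

\begin{proposition}\label{cyclic}
Let $F\in\cE_R$, $x_0,y_0\in H^2$ and $\eta>0$. There exist an even trigonometric polynomial $F_0$ with $\|F_0\|_\infty<R$, a polynomial $x$, and a polynomial $\gamma$ without zeros in $\overline\D$, such that
\[
\|F_0-F\|_2<\eta,\qquad\|x-x_0\|<\eta,\qquad\|\gamma(T_{F_0})^2x+y_0\|<\eta .
\]
\end{proposition}

\begin{proof}
Write $F(e^{i\vartheta})$ as a function of $\cos\vartheta$, and approximate this function by a step function with distinct values in $R\D$. Join these values, in order, by a smooth simple arc in $R\D$, parametrized so as to spend most of the time near them. A polynomial approximation in the $C^1$ norm gives
\[
F_0(z)=f\big(\tfrac12(z+z^{-1})\big),
\]
where $f$ is a polynomial of degree $k\ge1$ which is injective on $[-1,1]$, with $f'\neq0$ there. Put $T=T_{F_0}$. An even symbol has winding number zero, so $\sigma(T)$ is the arc $\Gamma=f([-1,1])$.

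We claim that $1$ is cyclic for $T$. Suppose that $[T^j1,\xi]=0$ for all $j\geq0$. For $\lambda\notin\Gamma$ put $X_\lambda=(T-\lambda)^{-1}\xi$. Then $X_\lambda(0)=0$ for large $\lambda$, hence for all $\lambda\notin\Gamma$. Therefore
\[
z^{k-1}\xi+U_\lambda=z^k(F_0-\lambda)\cdot X_\lambda/z ,
\]
where $U_\lambda=z^{k-1}P_-(F_0X_\lambda)$ is a polynomial of degree at most $k-2$. Thus $-U_\lambda$ interpolates $z^{k-1}\xi$ at the roots of $F_0=\lambda$ in $\D$, with multiplicities.

When $\lambda\in\Gamma$, exactly one root of $f=\lambda$ lies in $[-1,1]$, and it is simple. So for $\lambda$ near a given point of $\Gamma$, exactly $k-1$ roots of $F_0=\lambda$ stay in a fixed compact subset of $\D$. They determine $U_\lambda$, and Hermite's formula shows that $U_\lambda$ extends analytically across $\Gamma$. Since $U_\lambda\to0$ at infinity, $U_\lambda\equiv0$. Then $\xi$ vanishes on a punctured neighbourhood of $0$, so $\xi=0$. The claim is proved.

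After adding a small constant, any polynomial has no zero on $\Gamma$, and so has a logarithm near $\Gamma$. By Runge's theorem, the vectors $e^{p(T)}1$, with $p$ a polynomial, are dense. Approximate $x_0$ by $e^{p_1(T)}1$ and $-y_0$ by $e^{p_2(T)}1$. It remains to take for $\gamma$ and $x$ Taylor polynomials of high degree of $e^{(p_2-p_1)/2}$ and $e^{p_1(T)}1$.
\end{proof}

Here is the statement which occupies the rest of the paper.

\begin{theorem}\label{key}
Let $F_0$ be an even trigonometric polynomial with $\|F_0\|_\infty<R$. Let $x$ be a polynomial, let $\gamma$ be a polynomial without zeros in $\overline\D$, and put $y=-\gamma(T_{F_0})^2x$. For every $\eta>0$ there exist an even $\Phi$ on $\T^5$ with $|\Phi|\le R$, a vector $X\in\cH_5$ and $n\ge1$ which satisfy \eqref{goal} with $F=F_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{key}]
On $\cE_R$, the map $F\mapsto T_F$ is continuous for the strong operator topology. So for non-empty open sets $U,V\subseteq H^2$, the set
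\[
\{F\in\cE_R\,;\ T_F^n(U)\cap V\ne\varnothing\text{ for some }n\ge1\}
\]
is open. It is dense by Proposition \ref{cyclic}, Theorem \ref{key} and Lemma \ref{transfer}. Let $U$ and $V$ run over a countable base, and apply the theorems of Baire and Birkhoff.
\end{proof}

\section{A trajectory passing near $x$}\label{S4}

We fix $F_0,x,\gamma,y$ as in Theorem \ref{key}, a number $\eta\in(0,1/2)$, and $\rho$ with $\max(1,\|F_0\|_\infty)<\rho<R$. The variables of $\T^5$ are denoted by $z,z',w,v,u$.

\subsection{A step symbol}
Approximate $F_0$ in $L^2$ by an even step function $F_1$, with $|F_1|<\rho$, of the following kind. It vanishes on a finite union $Z=\bar Z$ of non-degenerate closed arcs, and on each complementary arc it is a constant of modulus different from $1$. We can make $m(Z)$ as small as we wish.

All the symbols $\Phi$ constructed below are bounded by $R$ and equal $F_1(z)$ when $z\notin Z$. For a polynomial $h$ we have $\|(T_\Phi-T_{F_0})h\|\le\|\Phi-F_0\|_2\|h\|_\infty$. So we can choose $F_1$ and $Z$ in such a way that every such symbol satisfies
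\begin{equation}\label{close}
\|\Phi-F_0\|_2<\eta\qquad\text{and}\qquad\|\gamma(T_\Phi)^2x+y\|<\eta .
\end{equation}

Regard $F_1$ as a symbol on $\T^2$. Its Toeplitz operator leaves invariant $\cK=H^2\oplus L^2(Z;H^2_0)$, and acts there as $B=T_{F_1}\oplus0$. For a piecewise continuous symbol, the spectrum of the Toeplitz operator consists of the curve obtained by filling the jumps with segments, together with the points of non-zero winding number \cite[Chapter 2]{BS}. Hence $\sigma(B)$ is a finite union of segments issuing from $0$, contained in $\rho\D$. Put
\[
\Sigma=Z\times\{\operatorname{Im}z'>0\},\qquad Vc=P_2(\one_{\bar\Sigma}\,c)\in\cK\quad\text{for }c\in L^2(\bar\Sigma).
\]

\begin{lemma}\label{hautus}
The range of $V$ is dense in $\cK$, and $(\lambda-B)\cK+\operatorname{Ran}V=\cK$ whenever $|\lambda|=1$.
\end{lemma}

\begin{proof}
A function of $\cK$ orthogonal to $\operatorname{Ran}V$ vanishes on $\bar\Sigma$. Being analytic in $z'$, it vanishes on $Z\times\T$. So its component in $H^2$ vanishes on $Z$, and both components are zero.

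Let $|\lambda|=1$. There is a continuous non-vanishing function $G$, with winding number zero, which equals $\lambda-F_1$ outside $Z$. Then $T_G$ is invertible, and $T_Gh-(\lambda-T_{F_1})h\in P_+L^2(Z)$ for all $h\in H^2$. Every function of $L^2(Z)$ is the mean in $z'$ of some $\one_{\bar\Sigma}c$, so we can reach any first component. On the second component, $\lambda-B$ is multiplication by $\lambda\ne0$.
\end{proof}

\subsection{The first pair}
Attach $f_\omega(w)=\rho w$ over $\Sigma$, and denote the source by $p$ and the sink by $q$. The pair $Y=(p,\xi)$, where $\xi\in\cK$, evolves under the operator
\[
\bB(p,\xi)=(p',B\xi+Vc),\qquad\text{where }\ c+p'=\rho\bar wp .
\]

\begin{lemma}\label{first}
There exist $r\in(0,1)$ and a vector $Y^*$ such that $\|Y^*-x\|<\eta$, $\|\bB^tY^*\|=O(r^t)$, and the following holds. For every $\delta>0$ there is a sequence $Y_t=(p_t,\xi_t)$, $t\in\Z$, with $Y_{t+1}=\bB Y_t$, which decays exponentially as $|t|\to\infty$ and satisfies
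\[
\|Y_t-\bB^tY^*\|\le\delta r^t\quad(t\ge0),\qquad\|\xi_t\|\le\delta r^{|t|}\quad(t<0).
\]
\end{lemma}

\begin{proof}
For $|\lambda|=1$, the operator $\lambda-\bB$ is onto. Indeed, given $(p',\xi')$, solve $(\lambda-B)\xi-Vc=\xi'$ by Lemma \ref{hautus} and take $p=w(c-p')/(\rho-\lambda w)$. Consequently
\[
(\lambda^{-1}-\bB^*)\big[(\lambda-\bB)(\lambda^{-1}-\bB^*)\big]^{-1}
\]
is a right inverse of $\lambda-\bB$ which is analytic in an annulus around $\T$. Its Laurent coefficients provide $r<1$ and $C$ such that, for each vector $e$, there is a sequence $(D_t)$ with
\begin{equation}\label{dich}
D_{t+1}=\bB D_t+\one_{\{t=-1\}}e,\qquad\|D_t\|\le Cr^{|t|}\|e\| .
\end{equation}

For $|\mu|<\rho$, $\mu\notin\sigma(B)$ and $c\in L^2(\bar\Sigma)$, the vector
\[
\big(cw/(\rho-\mu w),\ (\mu-B)^{-1}Vc\big)
\]
belongs to $\ker(\bB-\mu)$. Suppose that $(p,\xi)$ is orthogonal to all of these with $|\mu|<r$. Then $\mu\mapsto\langle(\mu-B)^{-1}Vc,\xi\rangle$ extends analytically to $\rho\D$. It is thus entire and vanishes at infinity, so it is zero. Hence $\xi\perp\operatorname{Ran}V$, which gives $\xi=0$ and then $p=0$. We can therefore choose for $Y^*=(p^*,\xi^*)$ a finite sum of eigenvectors with eigenvalues in $r\D$.

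Choose $c$ such that $e=(0,Vc-\xi^*)$ has norm less than $\delta/C$, and let $D_t$ be given by \eqref{dich}. The required sequence is
\[
Y_t=\big((w/\rho)^{|t|}(p^*+c),\,0\big)+D_t\quad(t<0),\qquad Y_t=\bB^tY^*+D_t\quad(t\ge0).\qedhere
\]
\end{proof}

\subsection{The second pair}
We need a polynomial $\Psi$, with $\Psi(0)=1$, which has the following properties:
\begin{enumerate}
\item[(i)] $r<\rho|\Psi|<R$ on $\overline\D$, and $\rho|\Psi|<1$ at some point of $\T$;
\item[(ii)] there is an analytic map $\zeta$, from an open rectangle containing $[-\log\rho,0]+i[-2\pi,2\pi]$ into a compact subset of $\D$, such that $\Psi(\zeta(\nu))=e^\nu$ and $\zeta(0)=0$.
\end{enumerate}
To get it, take $r<r'<1$ and $\rho<R'<R$. Let $\psi$ map $\D$ conformally onto the rectangle $(\log(r'/\rho),\log(R'/\rho))+i(-3\pi,3\pi)$, with $\psi(0)=0$. Approximate $e^\psi$ uniformly by a polynomial $\Psi$. Property (ii) follows from Rouch\'e's theorem applied to $\log\Psi$.

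Let $J$ be an arc of length at most $1$ centred at $1$, to be chosen below. Over $\Sigma'=\bar\Sigma\times J$ the current symbol equals $a=\rho\bar w$. Attach there
\[
\varphi=a\Psi(v).
\]
Denote the new source by $g$, the new sink by $h$, and the resulting Toeplitz operator on $\cH_4$ by $\bT$. The source $g$ lies over $\Sigma\times J$, that is, inside the first sink. As long as its emission $b_t$ has mean zero in $w$, formula \eqref{attach} shows that the orbits of $\bT$ are described by $Y_{t+1}=\bB Y_t$ and
\begin{align}
q_{t+1}&=\rho w(q_t+o_t)+P_+(\one_Jb_t),&b_t+g_{t+1}&=P_+\big(\rho w\Psi(\bar v)g_t\big),\label{qg}\\
h_{t+1}&=\varphi h_t+(\varphi-a)s_t .\label{h}
\end{align}
Here $o_t=\xi_t|_\Sigma$ and $s_t=(\xi_t+p_t)|_{\Sigma'}$. In \eqref{qg}, the first projection acts in $w$ and the second in $v$.

The next lemma says that the second source can erase the record of the first sink, at a cost which depends only on the past.

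\begin{lemma}\label{erase}
There is a constant $C_J$ such that, for every $o\in\ell^2(\Z;L^2(\Sigma))$, the system \eqref{qg} has a solution on $\Z$ with $\int_Jb_t\,dm(w)=0$ for all $t$, with
\begin{equation}\label{l2}
\sum_t\|q_t\|^2+\sup_{v\in\T}\sum_t\|g_t(\cdot,v)\|^2<\infty,
\end{equation}
and with $\|q_0\|+\|g_0\|\le\eta+C_J\|(o_t)_{t<0}\|$.
\end{lemma}

\begin{proof}
All functions below take values in $L^2(\Sigma)$, and products of two such values are integrated over $\Sigma$. Write $\lambda\in\T$ as $\rho e^\nu$ with $|\operatorname{Im}\nu|\le\pi$, and $w\in J$ as $e^{i\vartheta}$ with $|\vartheta|\le1/2$. Put $\zeta=\zeta(\nu-i\vartheta)$, so that $\rho w\Psi(\zeta)=\lambda$. Let $d(\lambda,w)$ be any square integrable function on $\T\times J$ with
\begin{equation}\label{moments}
\int_Jd\,dm(w)=\tilde o(\lambda),\qquad\int_J\rho w\,d\,dm(w)=\lambda\tilde o(\lambda).
\end{equation}
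Such functions exist because $1$ and $w$ are linearly independent on $J$. Define
\[
\tilde g=\frac{d\,\zeta v}{1-\zeta v},\qquad\tilde b=(\lambda-\rho w)d,\qquad\tilde q=\frac{\rho w\tilde o+P_+(\one_J\tilde b)}{\lambda-\rho w}.
\]
The Cauchy kernel $(1-\zeta v)^{-1}$ is an eigenvector of $T_{\Psi(\bar v)}$, whence $P_+(\rho w\Psi(\bar v)\tilde g)=\lambda\tilde g+\tilde b$. By \eqref{moments}, $\tilde b$ has mean zero and the numerator of $\tilde q$ vanishes at $w=0$ and $w=\lambda/\rho$. So $\tilde q\in H^2_0$, and we have a solution of \eqref{qg}. It satisfies \eqref{l2} because $\zeta$ stays in a compact subset of $\D$.

To $d$ we may add any solution of \eqref{moments} with $o=0$. By the Hahn--Banach theorem, it suffices to bound $\mathcal L(q_0,g_0)$ by $C_J\|(o_t)_{t<0}\|$, for each functional $\mathcal L$ of norm one which annihilates the values at time $0$ of these homogeneous solutions. Write
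\[
\mathcal L(q,g)=\int_\T q\,\ell\,dm(w)+\int_J[g,\mu]\,dm(w),
\]
where $\ell\in H^2_-$ and $\mu(w,\cdot)\in H^2_0$. The function $\ell/(\lambda-\rho w)$ has only frequencies $\le-2$. Therefore
\[
\mathcal L(\tilde q,\tilde g)=\int_Jd(\lambda,w)M(\nu,w)\,dm(w),\qquad M(\nu,w)=\ell(w)+\mu\big(w,\zeta(\nu-i\vartheta)\big).
\]
The assumption on $\mathcal L$ means that $M(\nu,w)=A(\nu)+A'(\nu)w$ for the values of $\nu$ corresponding to $|\lambda|=1$. Now $\nu\mapsto M(\nu,\cdot)$ is analytic on an open rectangle containing $[-\log\rho,0]+i[-3\pi/2,3\pi/2]$, and its $L^2$ norm is bounded independently of $\mathcal L$. So this representation persists on the rectangle, with analytic coefficients bounded by a constant $C_J$.

Put $\Lambda(\nu)=A(\nu)+A'(\nu)e^\nu$. By \eqref{moments}, $\mathcal L(\tilde q,\tilde g)=\tilde o\,\Lambda$. Taking $\nu=i\vartheta$ gives $\Lambda(i\vartheta)=\ell(e^{i\vartheta})$ almost everywhere on $J$. By the Luzin--Privalov uniqueness theorem, $\Lambda(\nu)=\ell(e^\nu)$ for $\operatorname{Re}\nu>0$. Hence $\Lambda$ is $2\pi i$-periodic, and defines a function of $\lambda=\rho e^\nu$ which is analytic for $|\lambda|\ge1$ and vanishes at infinity. In
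\[
\mathcal L(q_0,g_0)=\frac1{2\pi i}\oint_\T\tilde o\,\Lambda\,d\lambda
\]
only the terms $o_t$ with $t<0$ contribute. The bound follows.
\end{proof}

\subsection{Choice of the trajectory}
Since $\min_{\overline\D}|\varphi|>r$ and $\|s_t\|=O(r^t)$, equation \eqref{h} has for $t\ge0$ the solution
\[
h^0_t=-(\varphi-a)\sum_{j\ge0}s_{t+j}\varphi^{-j-1}.
\]
It tends to $0$ as $t\to+\infty$, and it is analytic in $v$ in a neighbourhood of $\overline\D$.

We first choose $J$. If $Y_t$ is replaced by $\bB^tY^*$ in the definition of $s_t$, then $\|h^0_0\|\to0$ as $J$ shrinks, by dominated convergence. Fix $J$ so that this norm is less than $\eta$. This fixes $C_J$. We then apply Lemma \ref{first} with a sufficiently small $\delta$, and Lemma \ref{erase}. We get a sequence $(Y_t,q_t,g_t)_{t\in\Z}$, fixed from now on, such that
\[
\|Y_0-x\|<2\eta,\qquad\|q_0\|+\|g_0\|<2\eta,\qquad\|h_0^0\|<2\eta .
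\]
Thus $X^0_t=Y_t+q_t+g_t+h^0_t$, $t\ge0$, is an orbit of $\bT$, and
\begin{equation}\label{X0}
\|X_0^0-x\|<6\eta,\qquad X^0_t\to0\quad\text{as }t\to+\infty .
\end{equation}
All the components except $h$ also tend to $0$ as $t\to-\infty$. To treat $h$ we need the third source.

\section{Steering the second sink}\label{S5}

Let $k=\deg\Psi$. Fix $k+1$ distinct points of $\T$ at which $\rho|\Psi|<1$. Let $I_\varepsilon$ be the union of $k+1$ arcs centred at these points, each of measure $\varepsilon^2/(k+1)$. There are $\varepsilon_0>0$ and $\alpha<1$ such that, for $\varepsilon\le\varepsilon_0$, the arcs are disjoint and $\rho|\Psi|\le\alpha$ on $I_\varepsilon$.

A \emph{control} is a sequence $c\in\ell^2(\Z;L^2(\Sigma'\times I_\varepsilon))$ whose terms have mean zero in $v$. It acts on the second sink only, and changes \eqref{h} into
\begin{equation}\label{hc}
h_{t+1}=\varphi h_t+(\varphi-a)s_t+P_+(\one_{I_\varepsilon}c_t).
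\end{equation}

\begin{proposition}\label{steer}
If $\varepsilon_0$ is small enough, then for every $\delta>0$ there is $M_\delta$ with the following property. For every $\varepsilon\le\varepsilon_0$ there are controls $c^1,c^2$, and solutions $h^1,h^2$ of \eqref{hc} on $\Z$ for the controls $c^1$ and $c^1+c^2$ respectively, such that:
\begin{enumerate}
\item $c^1_t=0$ for $t\ge0$, $\|c^1\|\le M_\delta/\varepsilon$ and $\|c^2\|\le\delta/\varepsilon$;
\item $h_t^1\to0$ as $t\to-\infty$, and $\|h_0^1-h_0^0\|\le\delta$;
\item $h^2_t\to0$ as $|t|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of polynomials in $v$ of degree at most $k$ which vanish at $0$, with coefficients in $L^2(\Sigma')$. We first solve the problem with $P_+(\one_{I_\varepsilon}c_t)$ replaced by a forcing term $\pi_t\in\mathcal P$.

\smallskip
\emph{Step 1: polynomial forcing.} Let $h^*$ be a Taylor polynomial of $h_0^0$, and $e=h_0^0-h^*$. By Euclidean division, $h^*$ is a finite sum $\sum_{j\ge0}\varphi^j\pi_j^*$ with $\pi^*_j\in\mathcal P$. Put
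\[
\pi^1_t=-(\varphi-a)s_t+\pi^*_{-1-t}\quad(t<0),\qquad\pi^1_t=0\quad(t\ge0).
\]
Then $\pi^1\in\ell^2$. The corresponding solution $h^1$ which vanishes for very negative $t$ satisfies $h^1_0=h^*$, and $h^1_t=h^0_t-\varphi^te$ for $t\ge0$.

Choose a circle $|\sigma|=\rho_1>1$, inside the disc of analyticity of $h_0^0$, which meets the curve $\rho|\Psi|=1$ only transversally. By Sard's theorem almost every radius close to $1$ will do. Let $\Gamma_-$ and $\Gamma_+$ be the parts of this circle where $\rho|\Psi|<1$ and $\rho|\Psi|>1$. Define
\[
E_t(v)=\pm\frac1{2\pi i}\int_{\Gamma_\mp}\varphi(\sigma)^t\,\frac{v}{\sigma-v}\,\frac{e(\sigma)}\sigma\,d\sigma ,
\]
with the upper signs for $t\ge0$ and the lower signs for $t<0$. The function $(\varphi(\sigma)-\varphi(v))v/(\sigma-v)$ is a polynomial in $v$ of degree $k$ which vanishes at $0$. Together with Cauchy's formula, this gives
\[
E_{t+1}=\varphi E_t-\pi_t^2+\one_{\{t=-1\}}e,\qquad\text{with }\pi^2_t\in\mathcal P .
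\]
By transversality,
\[
\|E_t\|+\|\pi^2_t\|\le\frac C{1+|t|}\sup_{|\sigma|=\rho_1}\|e(\sigma)\| .
\]
The sequence $h^2_t=h^1_t+\one_{\{t\ge0\}}\varphi^te-E_t$ is a solution for the forcing $\pi^1+\pi^2$, and tends to $0$ at both ends. Taking $h^*$ of high degree makes $\|e\|$ and $\|\pi^2\|$ as small as we wish. Nothing so far depends on $\varepsilon$.

\smallskip
\emph{Step 2: from forcing terms to controls.} Let $Q$ be the projection onto $H^2_0$ in the variable $v$. For functions $G_t$ supported in $\Sigma'\times I_\varepsilon$, put $c_t=G_{t+1}-\varphi G_t$. Then
\begin{equation}\label{comm}
QG_{t+1}-\varphi QG_t-Qc_t=\sum_{j=0}^{k-1}\hat G_t(-j)\,Q(v^{-j}\varphi).
\end{equation}
The polynomials $Q(v^{-j}\Psi)$, $0\le j<k$, have degrees $k,\dots,1$. Given a sequence $\pi$ in $\mathcal P$, we can therefore prescribe $\hat G_t(0),\dots,\hat G_t(1-k)$ so that \eqref{comm} equals $-\pi_t$. We then prescribe $\hat G_t(-k)$ so that $\varphi G_t$ has mean $\hat G_{t+1}(0)$, that is, so that $c_t$ has mean zero.

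These $k+1$ conditions can be met with $G_t$ constant in $v$ on each arc of $I_\varepsilon$. Indeed, the normalized matrix of the system tends to an invertible Vandermonde matrix as $\varepsilon\to0$. This gives
\[
\|G_t\|\le\frac C\varepsilon\big(\|\pi_t\|+\|\pi_{t+1}\|\big),
\]
with $C$ independent of $\varepsilon$. If $h$ is a solution for the forcing $\pi$, then $h+QG$ solves \eqref{hc} for the control $c$. Apply this linear construction to $\pi^1$ and $\pi^2$. For $\pi^1$ we have $G_t=0$ when $t\ge0$, and (1)--(3) follow.
\end{proof}

\section{The third pair}\label{S6}

\subsection{A lemma on bounded analytic functions}
The third pair is built from the function $\Theta$ of the next lemma. The essential point is that the bound for $G_1$ is much smaller than $1/K$.

\begin{lemma}\label{theta}
Let $0<\kappa<1/2$. There exist a function $\Theta(v)=ve^{\sigma(v)}$, with $\sigma$ analytic near $\overline\D$, numbers $K\ge1$ and $\theta$ with $|\theta-1|\le\kappa$, and functions $A,A'\in H^2$ and $G_1,G_2\in H^2_-$, such that
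\begin{gather*}
A'=\Theta^2A+\Theta,\qquad A(0)=\theta,\qquad\|A-\theta\|^2+\|A'\|^2=K^2,\\
\int\Theta G_1\,dm=1,\qquad\int\Theta^2G_1\,dm=-\frac1\theta,\qquad\|G_1\|+\|P_-(\Theta^2G_1)\|\le\frac\kappa K,\\
\int\Theta G_2\,dm=1,\qquad\int\Theta^2G_2\,dm=0,\qquad\|G_2\|+\|P_-(\Theta^2G_2)\|\le\frac2K .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: an explicit solution.} Let $L$ be large and $W(v)=e^{L(2+v^2)}$, so that $|W|\ge1$ on $\T$. Choose an arc $E=\{e^{i\vartheta}\,;\,|\vartheta|<\vartheta_0\}$, with $\pi/2<\vartheta_0<3\pi/4$, such that
\[
2\int_E\log|W|\,dm=2L+\tfrac12\log(L/\pi).
\]
This is possible because the left side equals $2L$ for $\vartheta_0=\pi/2$ and $(3-1/\pi)L$ for $\vartheta_0=3\pi/4$. Let $O$ be the outer function with $O(0)>0$ whose modulus is $1/|W|$ on $E$ and $1$ elsewhere. Then $O(0)^2=e^{-2L}\sqrt{\pi/L}$. Put $\Theta=-v/(WO^2)$. Its modulus is $|W|$ on $E$ and $1/|W|$ elsewhere, so
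\[
\beta:=\exp\Big(-2\int\log^+|\Theta|\,dm\Big)=e^{-2L}\sqrt{\pi/L},\qquad|\Theta'(0)|=\sqrt{L/\pi}.
\]
Consider the entire function
\[
U(v)=\frac1{\sqrt\pi}\int_0^\infty e^{-t^2-2\sqrt L\,vt}\,dt .
\]
It satisfies $U(0)=1/2$, $U'(0)=-\sqrt{L/\pi}$ and $U(v)+U(-v)=e^{Lv^2}$. Moreover $|U|\le1/2$ on the right half-plane. Since $|e^{Lv^2}|\le1$ on the part of $E$ in the left half-plane, $|U|\le3/2$ on $E$. Set
\[
A_*=e^{2L}O^2\,\frac{U(-v)-1/2}{v},\qquad A_*'=\Theta^2A_*+\Theta=-e^{2L}\,\frac{v\,(U(v)+1/2)}{W^2O^2}.
\]
Then $A_*(0)=1$. Outside $E$ we have $|A_*|\le e^{2L}$ and $|\Theta|\le1$. On $E$ we have $|A_*'|\le2e^{2L}$ and $|\Theta|\ge1$. So both functions are bounded by $3e^{2L}$, and
\begin{equation}\label{gain}
\beta\,\big(\|A_*\|+\|A_*'\|\big)=O(L^{-1/2}).
\end{equation}
Replace $v$ by $sv$ in $\Theta,A_*,A_*'$, with $s<1$ close to $1$, and define $\beta$ from the new $\Theta$. Then $\Theta$ has the required form, $|\Theta'(0)|\ge1$, and \eqref{gain} still holds.

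\smallskip
\emph{Step 2: duality.} Let $\mathcal S$ be the space of pairs $\xi=(A,A')\in H^2\times H^2$ such that $A'=\Theta^2A+\ell_1(\xi)\Theta$ for some scalar $\ell_1(\xi)$. Put
\[
\ell_0(\xi)=A(0),\qquad|\xi|^2=\|A-A(0)\|^2+\|A'\|^2,\qquad\xi_*=(A_*,A'_*).
\]
If $\ell_1(\xi)=0$, then $\max(|A|,|A'|)=|A|\max(1,|\Theta|^2)$ on $\T$. Jensen's inequality gives $|\ell_0(\xi)|\le\beta(|\xi|+|\ell_0(\xi)|)$. For large $L$ we deduce that
\begin{equation}\label{ker}
|\ell_0(\xi)|\le2\beta|\xi|\qquad\text{on }\ker\ell_1 .
\end{equation}
In particular $\ker\ell_1$ is complete. Let $\xi_1=(A,A')$ be the element of $\xi_*+\ker\ell_1$ of least norm, and put $K=|\xi_1|$, $\theta=\ell_0(\xi_1)$. Then $|\Theta'(0)|\le K\le|\xi_*|$, since $A'$ and $\Theta$ have the same derivative at $0$. By \eqref{ker}, $|\theta-1|\le2\beta|\xi_*|$. As $\xi_1\perp\ker\ell_1$, we have on $\mathcal S$
\[
|\ell_1(\xi)|\le|\xi|/K,\qquad|\ell_0(\xi)-\theta\ell_1(\xi)|\le2\beta|\xi| .
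\]

Any functional $c_1\ell_1+c_0\ell_0$ of norm at most $\Lambda$ can be written as
\[
\int A'G\,dm-\int(A-A(0))G'\,dm,\qquad G,G'\in H^2_-,\quad\|G\|^2+\|G'\|^2\le\Lambda^2 .
\]
Testing on $(0,\Theta)$, $(1,\Theta^2)$ and $(v^j,v^j\Theta^2)$, $j\geq1$, gives $\int\Theta G\,dm=c_1$, $\int\Theta^2G\,dm=c_0$ and $G'=P_-(\Theta^2G)$. Let $G_1$ and $G_2$ correspond to $\ell_1-\ell_0/\theta$ and to $\ell_1$. All the assertions hold as soon as $8\beta|\xi_*|\le\kappa$, which is true for large $L$ by \eqref{gain}.
\end{proof}

\subsection{Three copies of a signal}
In the next statement, the \emph{end states} of a sink or a source are its states at times $0$ and $2N$.

\begin{proposition}\label{echo}
There is a constant $C$, depending only on $\gamma$ and $\alpha<1$, with the following property. Let $\kappa,K,\theta$ be as in Lemma \ref{theta}. Let $\Phi$ be an even symbol with $|\Phi|\le\alpha$ on a set $\Sigma''$ disjoint from its mirror image. Let
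\[
S\in\ell^2(\Z;L^2(\Sigma'')),\qquad c^1,c^2\in\ell^2(\Z;L^2(\overline{\Sigma''})),\qquad c^1_t=0\ \text{ for }t\ge0 .
\]
For all large $N$ one can attach over $\Sigma''$ a family bounded by $R$ such that the following holds, where $o(1)$ refers to $N\to\infty$.
\begin{enumerate}
\item If for $0\le t<2N$ the sink reads
\begin{equation}\label{read}
\theta S_t+(\gamma S)_{t-N}-\theta^{-1}(\gamma^2S)_{t-2N},
\end{equation}
then for a suitable initial state its end states have norm at most $CK\|S\|+o(1)$.
\item For a suitable initial state, the source emits for $0\le t<2N$ exactly
\begin{equation}\label{emit}
(\gamma c^1+\gamma c^2)_{t-N}-\theta^{-1}(\gamma^2c^1)_{t-2N},
\end{equation}
and its end states have norm at most $C(\kappa\|c^1\|+\|c^2\|)/K+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
\phi(u)=u\exp\frac{\sigma(u^N)+\log\gamma(u)}N,\qquad\text{so that}\qquad\phi^N=\Theta(u^N)\gamma(u).
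\]
On $\overline\D$ we have $\phi=u+O(1/N)$, and the powers $\phi^t$, $0\le t\le2N$, are uniformly bounded. Below, $C_\Theta$ denotes constants which may depend on $\Theta$ and $\gamma$ but not on $N$.

\smallskip
\emph{Step 1: a model.} For large $N$, the equation $\phi=\Phi(\omega)$, $\omega\in\Sigma''$, has exactly one root in $\D$, of modulus at most $(1+\alpha)/2$. Let $m_\omega$ be the involutive automorphism of $\D$ which sends $0$ to this root. We attach $f_\omega=\phi\circ m_\omega$.

The map $y\mapsto(f_\omega-f_\omega(0))\,y\circ m_\omega$ is an isomorphism of $H^2$ onto $H^2_0$, with bounds depending only on $\alpha$. It transforms the equation of a sink which reads $s_t$ into
\[
y_{t+1}=\phi y_t+s_t,\qquad y_t\in H^2 .
\]
Through this map and the form $[\cdot,\cdot]$, the initial state of the source becomes a functional $\ell$ on $H^2$. Its state at time $t$ is $\ell(\phi^t\,\cdot)$, and its emission is $\ell(\phi^t)$. This model does not depend on $\omega$, and our constructions will be linear in the signals. So it suffices to treat scalar signals.

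\smallskip
\emph{Step 2: crude bounds.} For polynomials $P$ of degree at most $2N$,
\begin{equation}\label{crude}
C_\Theta^{-1}\|P\|\le\|P\circ\phi\|\le C_\Theta\|P\| .
\end{equation}
Indeed, $\phi(0)=0$ and $|\phi|\le e^{C_\Theta/N}$. By Rouch\'e's theorem, $\phi$ has an analytic right inverse which maps $e^{-C_\Theta/N}\D$ into $\D$ and fixes $0$. Both inequalities thus follow from Littlewood's subordination theorem.

By \eqref{crude}, the sink can read any signal $(s_t)_{0\le t<2N}$ with end states of norm at most $C_\Theta\|s\|$. Likewise the source can emit any signal $(c_t)_{0\le t<2N}$ with end states of norm at most $C_\Theta\|c\|$: define $\ell(\phi^t)=c_t$ and extend $\ell$ orthogonally. We may therefore assume that $S,c^1,c^2$ are finitely supported, and it is enough to emit \eqref{emit} up to an error which tends to $0$ in $\ell^2$.

\smallskip
\emph{Step 3: the sink.} For a Laurent polynomial $P$, let $P_{\ge0}$ and $P_{<0}$ be the sums of its terms of non-negative and of negative degree. If $N$ is large and the sink reads \eqref{read}, then
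\[
y_{2N}=\phi^{2N}\big(y_0+\theta\tilde S_{<0}(\phi)\big)+\phi^N(\gamma\tilde S)(\phi)-\theta^{-1}(\gamma^2\tilde S)_{\ge0}(\phi).
\]
Take $y_0=\tilde S(u)\big(A(u^N)-\theta\big)+\theta\tilde S_{\ge0}(u)$, which belongs to $H^2$ for large $N$. Since $\phi\to u$ uniformly and $\Theta^2A+\Theta=A'$, we get
\[
y_{2N}=\gamma^2\tilde S(u)A'(u^N)-\theta^{-1}(\gamma^2\tilde S)_{\ge0}(u)+o(1).
\]
For a fixed Laurent polynomial $P$ and large $N$, we have $\|P(u)G(u^N)\|=\|P\|\|G\|$ for all $G\in L^2$. This proves (1).

\smallskip
\emph{Step 4: the source.} Let $(c,G)$ be either $(c^1,G_1)$ or $(c^2,G_2)$, and put
\[
\ell(y)=\frac1{2\pi i}\oint_\T y(u)\,\tilde c(u)\,G(u^N)\,du .
\]
For large $N$, $\|\ell\|\le\|c\|\|G\|$. To compute the final state $\ell(\phi^{2N}\cdot)$, we replace $\tilde c(u)G(u^N)$ by $\gamma^2\tilde c(u)(\Theta^2G)(u^N)$. The positive frequencies of $\Theta^2G$ contribute nothing. Neither does its constant term, because $\tilde c^1$ is analytic and $\int\Theta^2G_2\,dm=0$. So the final state has norm at most $C\|c\|\|P_-(\Theta^2G)\|$. These are the required bounds.

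It remains to compute the emission. Write $t=jN+\tau$ with $j\in\{0,1,2\}$ and $|\tau|\le N/2$. Then
\[
\ell(\phi^t)=\frac1{2\pi i}\oint_\T u^\tau\,\big[\gamma^{j+\tau/N}\tilde c\big](u)\,\big[\Theta^jGe^{\tau\sigma/N}\big](u^N)\,du .
\]
The first bracket is analytic and uniformly bounded in a fixed annulus around $\T$. The second is bounded in $L^2$. Hence, for some $\mu>0$, the non-constant terms of the second bracket contribute $O(e^{-\mu N})$. Its constant term contributes $O(e^{-\mu|\tau|})$, and for fixed $\tau$ this contribution tends to $(\gamma^jc)_\tau\int\Theta^jG\,dm$. Since $\int G\,dm=0$, dominated convergence shows that the emission equals
\[
(\gamma c)_{t-N}+(\gamma^2c)_{t-2N}\int\Theta^2G\,dm
\]
up to $o(1)$ in $\ell^2$. Adding the two functionals gives (2).
\end{proof}

\section{Proof of Theorem \ref{key}}\label{S7}

Let $\Sigma''$ be the mirror image of $\Sigma'\times I_\varepsilon$. The symbol of $\bT$ has modulus at most $\alpha$ there. The second sink is supported away from $\Sigma''$. So a sink attached over $\Sigma''$ reads, along our trajectory,
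\[
S_t=(\xi_t+q_t+g_t)|_{\Sigma''},
\]
whatever the sequence $h$ may be. By \eqref{l2}, $\|S\|\le M\varepsilon$ for a constant $M$ which does not depend on $\varepsilon$.

Let $C$ be the constant of Proposition \ref{echo}. We choose the remaining parameters in the following order:
\begin{enumerate}
\item $\varepsilon_1\le\varepsilon_0$ such that $CM\varepsilon_1<\eta$;
\item $\delta<\eta$ such that $2C\delta<\eta\varepsilon_1$; this fixes $M_\delta$ in Proposition \ref{steer};
\item $\kappa<\eta$ such that $2C\kappa M_\delta<\eta\varepsilon_1$; this fixes $K$ and $\theta$ in Lemma \ref{theta};
\item $\varepsilon=\varepsilon_1/K$.
\end{enumerate}
For the controls $c^1,c^2$ of Proposition \ref{steer}, we then have
\begin{equation}\label{budget}
CK\|S\|<\eta,\qquad\frac CK\big(\kappa\|c^1\|+\|c^2\|\big)\le\frac C{\varepsilon_1}(\kappa M_\delta+\delta)<\eta .
\end{equation}

Put $X^i_t=Y_t+q_t+g_t+h^i_t$ for $i=1,2$, and
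\[
X_t=\theta X^0_t+(\gamma X^2)_{t-N}-\theta^{-1}(\gamma^2X^1)_{t-2N},\qquad0\le t\le2N .
\]
By linearity, $X_{t+1}=\bT X_t+P_4(\one_{\Sigma'\times I_\varepsilon}c_t)$, where $c_t$ is the signal \eqref{emit}. The restriction of $X_t$ to $\Sigma''$ is the signal \eqref{read}.

Attach the third pair given by Proposition \ref{echo}, and call $\Phi$ the resulting symbol on $\T^5$. Add to $X_t$ the states of the third sink and source provided by that proposition. By \eqref{attach}, we obtain an orbit $(\mathbf X_t)_{0\le t\le2N}$ of $T_\Phi$. By \eqref{budget}, for large $N$,
\[
\|\mathbf X_0-X_0\|<2\eta,\qquad\|\mathbf X_{2N}-X_{2N}\|<2\eta .
\]

Now $X^0_t\to0$ as $t\to+\infty$, $X_t^1\to0$ as $t\to-\infty$, and $X^2_t\to0$ at both ends. Also $X^1_t=\bT^tX_0^1$ for $t\ge0$, since $c^1$ vanishes there. Therefore, as $N\to\infty$,
\[
X_0\longrightarrow\theta X_0^0,\qquad X_{2N}\longrightarrow-\theta^{-1}\gamma(\bT)^2X_0^1 .
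\]
We have $|\theta-1|<\eta$, $\|X^0_0-x\|<6\eta$ by \eqref{X0}, and $\|X_0^1-x\|<7\eta$. Using \eqref{close} and $\|\bT\|\le R$, we conclude that for large $N$
\[
\|\Phi-F_0\|_2<\eta,\qquad\|\mathbf X_0-x\|<C'\eta,\qquad\|T_\Phi^{2N}\mathbf X_0-y\|<C'\eta ,
\]
where $C'$ depends only on $R$, $\gamma$ and $x$. As $\eta$ is arbitrary, Theorem \ref{key} is proved, and with it Theorem \ref{main}.\qed

\section{Some further remarks and open questions}\label{S8}

Theorem \ref{main} does not describe the hypercyclic Toeplitz operators, and Shkarin's problem remains open. It does show that a description valid for all bounded symbols cannot go through eigenvectors, or through the Hypercyclicity Criterion.

Our perturbations are small in $L^2$ but not in the uniform norm, so the proof says nothing about the regularity of the symbol.

\begin{question}
Is there a continuous even symbol $F$ such that $T_F$ is hypercyclic on $H^2$?
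\end{question}

For $1<p<2$, the space $H^2$ embeds continuously and densely in $H^p$, so the operators of Theorem \ref{main} are hypercyclic on $H^p$ as well. For $p>2$ the form $[\cdot,\cdot]$ is bounded on $H^p$, so an even symbol never gives a weakly mixing operator there. Our argument does not cover this range, because the balance \eqref{budget} between the third source and the third sink uses the exponent $2$.

\begin{question}
Let $p>2$. Is there a bounded even symbol $F$ such that $T_F$ is hypercyclic on $H^p$?
\end{question}

\end{document}
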